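\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=2.3cm,top=2.3cm,bottom=2.3cm,right=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\eee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\par\vspace*{2mm}\noindent\textit{#1}}

\begin{document}

\title[Typical $f$-vector of the Poisson Zero Polytope]{Typical $f$-vector of the Poisson Zero Polytope in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponential growth rates of all face numbers of the zero polytope $\cZ_d$ of the stationary and isotropic Poisson hyperplane tessellation. As $d\to\infty$, with high probability and simultaneously for all $k$,
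$$
f_{d-k}(\cZ_d)=\exp\bigl(d\,\Psi(k/d)+o(d)\bigr),
$$
where $\Psi$ is given by an explicit minimization over two real parameters. On $(0,1]$, the function $\Psi$ lies strictly below the growth rate of the expected face numbers, which answers a question of Kabluchko. For example, $\cZ_d$ has $(\pi+o(1))^d$ vertices on average, but typically only $(c_*+o(1))^d$, where $c_*\approx 3.07$.
\end{abstract}

\maketitle

\section{Main results}

\subsection{Poisson zero polytope}
A stationary and isotropic Poisson hyperplane process cuts $\R^d$ into convex polytopes. The one containing the origin, denoted by $\cZ_d$, is the \textit{Poisson zero polytope}; see \cite[Chapter~10]{SW}. We write $f_\ell(\cZ_d)$ for the number of its $\ell$-dimensional faces. Kabluchko \cite{K20} found an exact formula for $\E f_\ell(\cZ_d)$, and deduced in \cite{K23} that $\frac1d\log\E f_{d-k}(\cZ_d)$ converges, as $k/d\to\rho\in(0,1)$, to
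\begin{equation}\label{eq:annealed}
\Psi_0(\rho)=\rho\log\pi-\rho\log\rho-(1-\rho)\log(1-\rho)+(1-\rho)\log\vartheta-\log\sin\vartheta ,
\end{equation}
where $\vartheta\in(0,\frac\pi2]$ solves $\vartheta\cot\vartheta=1-\rho$. The rate for vertices is $\Psi_0(1)=\log\pi$. He asked whether the same limit holds, in probability, without the expectation. In the present paper we show that it does not, and we compute the true limit for every $\rho$.

We work with the following representation. Let $t_1<t_2<\ldots$ be the arrivals of a Poisson process of intensity $d$ on $(0,\infty)$ and, independently, let $g_1,g_2,\ldots$ be independent standard Gaussian vectors in $\R^d$. The hyperplanes $\{\langle g_i,x\rangle=t_i\}$ have uniform directions, and their distances from the origin form a homogeneous Poisson process. Hence, up to scaling,
\begin{equation}\label{eq:model}
\cZ_d=\{x\in\R^d\colon \langle g_i,x\rangle\le t_i\text{ for all }i\in\N\}.
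\end{equation}

\subsection{Statement of the main result}
Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. For $0\le\kappa<1$ and $w>0$ put
\begin{equation}\label{eq:F}
F_{\kappa,w}(a)=\Phi(a)+\eee^{-(1-\kappa^2)a^2/2}\bigl(w+\kappa\Phi(-\kappa a)\bigr),\qquad a\in\R .
\end{equation}
For $r>0$ let $\nu_r(a)=\Phi(a/r)$, and let $\nu_0$ be the indicator of $(0,\infty)$. Define $w(r,\kappa)$ as the solution $w$ of
\begin{equation}\label{eq:w}
\int_\R \nu_r(a)\log F_{\kappa,w}(a)\,\dd a=0 .
\end{equation}
It exists and is unique, because the integral is negative at $w=0$ and increases strictly to $+\infty$ with $w$. Finally, put
\begin{equation}\label{eq:Psi}
\Psi(\rho)=\inf_{0\le r\le1,\;0<\kappa<1}\left\{\frac{(1-\kappa^2)r^2}{2}-\rho\log w(r,\kappa)-(1-\rho)\log\kappa\right\},\qquad \rho\in[0,1].
\end{equation}

\begin{theorem}\label{theo:main}
As $d\to\infty$, we have
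$$
\max_{k\in\{0,\ldots,d\}}\left|\frac1d\log f_{d-k}(\cZ_d)-\Psi\Bigl(\frac kd\Bigr)\right|\longrightarrow0\qquad\text{in probability}.
$$
\end{theorem}

For vertices, one of the two parameters drops out.

\begin{theorem}\label{theo:vertices}
Let $w(r)$ solve $\int_\R\nu_r(a)\log(\Phi(a)+w\eee^{-a^2/2})\,\dd a=0$. Then
$$
f_0(\cZ_d)^{1/d}\longrightarrow c_*:=\min_{0\le r\le1}\frac{\eee^{r^2/2}}{w(r)}\qquad\text{in probability}.
$$
\end{theorem}

Numerical quadrature gives $c_*\approx3.07$. The inequality $c_*<\pi$ does not depend on this evaluation, being part of the next statement.

\begin{proposition}\label{prop:gap}
The function $\Psi$ is strictly concave, and $\Psi(\rho)<\Psi_0(\rho)$ for all $\rho\in(0,1]$.
\end{proposition}

Thus, in every codimension proportional to $d$, the number of faces is exponentially smaller than its mean with high probability. It also follows that all but an exponentially small fraction of the faces of $\cZ_d$ have codimension within $\eps d$ of $\rho_*d$, where $\rho_*$ is the unique maximizer of $\Psi$ and $\eps>0$ is arbitrary.

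\subsection{Known results}
Expected face numbers of high-dimensional Poisson zero polytopes were studied in \cite{HHRT,KTZ,K23}. For Gaussian polytopes and projections of regular simplices, the exponential rates of the expectations go back to Vershik and Sporyshev \cite{VS}; see also \cite{DT,BLR}. Such first moments determine the typical face numbers when almost every subset of the given size spans a face, but in general they provide only upper bounds.

Formula \eqref{eq:Psi} resembles Gardner's replica symmetric formula \cite{Gar} for the volume of a random intersection of half-spaces, proved by Shcherbina and Tirozzi \cite{ST}. Their proof rests on the log-concavity of volume, which has no counterpart for the counting measure on faces.

We borrow several tools from spin glass theory. The upper bound is an interpolation in the spirit of Guerra \cite{Gue}. Its remainder is controlled by Mourrat's contact point argument \cite{Mou} and Panchenko's synchronization theorem \cite{P15}. For the lower bound we condition on an iteratively constructed centre, following Bolthausen \cite{B14,B19} and Ding and Sun \cite{DS}. We then apply the upper bound in a size-biased model, one overlap at a time, as El Alaoui and Krzakala \cite{EK} did for spiked matrices. Arguments of this kind succeed only if a certain function of the overlap is maximal at zero. For our model this is Proposition~\ref{prop:B}, which we prove analytically for all $\rho$ at once.

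\subsection{Notation}
Throughout, $\xi$ is a standard normal variable, $|\cdot|$ is the Euclidean norm or the cardinality, and $\|\cdot\|$ is the operator norm. Integrals without a domain are Lebesgue integrals over $\R$. For an index set $S$, we denote by $\cC_S$ the cone of nonnegative vectors vanishing on $S$, and by $G_S$ the submatrix of $G$ with rows in $S$. ``With high probability'' means with probability tending to $1$ as $d\to\infty$.

\section{The variational problem}\label{sec:var}

\subsection{Auxiliary functions}
Fix $\kappa\in(0,1)$ and $w>0$. Write $F=F_{\kappa,w}$ and
$$
\lambda=1-\kappa^2,\qquad \chi=\kappa^2/\lambda,\qquad \omega=w/\kappa,\qquad U(s)=\eee^{-\min(s,0)^2/(2\chi)}+\omega\eee^{-s^2/(2\chi)}.
$$
For $v\ge0$ let $F_v(a)=\E U(a+\sqrt v\,\xi)$ and $L_v=\log F_v$. Gaussian integration gives
\begin{equation}\label{eq:Fv}
F_v(a)=F_{\kappa_v,\,\omega\kappa_v}(a/\sqrt v),\qquad \kappa_v=\sqrt{\chi/(\chi+v)},\qquad v>0 .
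\end{equation}
In particular $F_1=F$, and $F(a)\ge F(-a)$ for $a\ge0$.

Let $\psi(a)=\E(a+\xi)_+=a\Phi(a)+\varphi(a)$ and $\mu=\psi/\Phi$. Conditioned to be positive, $a+\xi$ has mean $\mu$ and second moment $1+a\mu$. So $\mu$ is increasing and $\mu(\mu-a)<1$. We put $\delta=\mu(0)=\sqrt{2/\pi}>0.79$ and
$$
T=F-\Phi,\quad P=\frac\Phi F,\quad Q=\frac TF,\quad L=\log F,\quad h=\frac{L'}\lambda,\quad m=a+h,\quad K=-h'.
$$
Differentiation yields
\begin{gather}
F'=\lambda(\varphi-aT)=\lambda\eee^{-\lambda a^2/2}\bigl(\psi(-\kappa a)-wa\bigr),\qquad m=\psi/F=P\mu,\label{eq:Fprime}\\
m'=1-K=P-\lambda hm,\qquad K=Q+\lambda hm,\qquad P'/P=\varphi/\Phi-L'=Q\mu+\kappa^2h .\label{eq:ids}
\end{gather}
By \eqref{eq:Fprime} there is a $\tau>0$ such that $h>0$ on $(-\infty,\tau)$, whereas $h<0$ and $F>1$ on $(\tau,\infty)$. The function $P=1-Q$ is strictly increasing, since $\Phi(a)\eee^{\lambda a^2/2}$ increases and $w+\kappa\Phi(-\kappa a)$ decreases. Also, $m'=P(1-\lambda h\mu)>0$ because $h\le\mu-a$. All integrands in this section have Gaussian decay at $\pm\infty$, which justifies the differentiations and partial integrations below.

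\begin{lemma}\label{lem:T0}
Let $r\in[0,1]$, $\kappa=\cos\vartheta\in[0,1)$ with $\vartheta\in(0,\frac\pi2]$, and $w=w(r,\kappa)$. Then
$$
w>\frac{\sin\vartheta-\vartheta\cos\vartheta}{\pi}\qquad\text{and}\qquad \frac1\pi<T(0)=w+\frac\kappa2<0.62 .
$$
Moreover, $w(r,\kappa)\to0$ as $\kappa\to1$, uniformly in $r\in[0,1]$.
\end{lemma}

\begin{proof}
Since $L(a)\ge L(-a)$ for $a\ge0$, the integral $\int L\nu_r$ is nonincreasing in $r$. Therefore
$$
0\le\int_0^\infty L<\int_0^\infty(F-1)=\frac{\pi w-\sin\vartheta+\vartheta\cos\vartheta}{\sqrt{2\pi}\sin\vartheta}.
$$
This is the first claim. It implies $\pi T(0)>\sin\vartheta+(\frac\pi2-\vartheta)\cos\vartheta\ge\sin^2\vartheta+\cos^2\vartheta=1$.

Next let $W(a)=\Phi(a)\Phi(-a)$. Comparing the Gaussian measure of a square with those of its inscribed and circumscribed discs gives $\eee^{-a^2}\le4W(a)\le\eee^{-a^2/2}$. The left inequality implies $T(a)T(-a)\ge T(0)^2\eee^{-a^2}$. By concavity of the logarithm, $L(a)\ge\Phi(-a)\log(T(a)/\Phi(-a))$. Hence
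$$
0\ge\int L\Phi\ge\frac12\int W(a)\log\frac{T(a)T(-a)}{W(a)}\,\dd a\ge\int W(a)\Bigl(\log(2T(0))-\frac{a^2}4\Bigr)\dd a .
$$
As $\int W=1/\sqrt\pi$ and $\int a^2W=5/(6\sqrt\pi)$, we get $T(0)\le\frac12\eee^{5/24}<0.62$.

Finally, for fixed $w>0$ we have $F_{\kappa,w}\uparrow1+w$ as $\kappa\uparrow1$, so that $\int L\Phi\to+\infty$. Thus $w(r,\kappa)\le w(1,\kappa)\to0$.
\end{proof}

\subsection{Equations for the minimizer}

\begin{lemma}\label{lem:stat}
For $\rho\in(0,1)$, the infimum in \eqref{eq:Psi} is attained. Every minimizer has $r\in(0,1)$ and satisfies, with $w=w(r,\kappa)$, $\nu=\nu_r$ and some $\Lambda>0$,
\begin{equation}\label{eq:stat}
\int hm\,\nu=0,\qquad \Lambda\!\int Q\nu=\Lambda\!\int K\nu=1,\qquad \Lambda\!\int h^2\nu=r^2,\qquad \Lambda\!\int\frac{w\eee^{-\lambda a^2/2}}{F}\,\nu=\rho .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:T0}, the objective tends to $+\infty$ as $\kappa\to0$ or $\kappa\to1$, so a minimizer exists. Define $\Lambda$ by the last equation. Then the Lagrangian
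$$
\tfrac12\lambda r^2-\rho\log\omega-\log\kappa+\Lambda\int L\nu_r,
$$
viewed as a function of $(r^2,\kappa,\omega)$, is stationary in $\omega$. Its other partial derivatives therefore equal those of the objective. The derivative in $r^2$ is $\lambda\Delta/2$, where $\Delta=1-\Lambda\int K\nu$.

Using \eqref{eq:w} and $a\nu'=-r^2\nu''$, partial integration gives
\begin{equation}\label{eq:ah}
-\int ah\,\nu=r^2\int K\nu,
\end{equation}
which also holds for $r=0$. At fixed $\omega$ we have $\kappa\,\partial_\kappa L=Q-\kappa^2ah$. So stationarity in $\kappa$ reads $\Lambda\int Q\nu=1+\kappa^2r^2\Delta$. By \eqref{eq:ids},
$$
\lambda\Lambda\int hm\,\nu=-(1+\kappa^2r^2)\Delta .
$$
If $r=0$, then $\int hm\,\nu=\int h^2\nu>0$ by \eqref{eq:ah}. Thus $\Delta<0$, contradicting minimality. If $r=1$, then $\int h\psi=0$ by \eqref{eq:w}, and $\int hm\,\nu=\int h\psi\,(P-P(\tau))<0$. Thus $\Delta>0$, again a contradiction. Hence $0<r<1$ and $\Delta=0$, and \eqref{eq:stat} follows.
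\end{proof}

\subsection{The basic inequality}
Call a positive smooth function $p$, with $p$ and $p'$ bounded, \textit{admissible} if $\sigma=p'/p$ satisfies
\begin{equation}\label{eq:adm}
\sigma(a)\ge-\delta\qquad\text{and}\qquad\sigma(a')-\sigma(a)\le\delta\qquad\text{for all }a<a'.
\end{equation}
This is a weak form of being increasing and log-concave.

\begin{lemma}\label{lem:basic}
Let $\kappa\in(0,1)$ and $w>0$ satisfy $T(0)\ge1/\pi$. Let $p$ be admissible and put $N=Fp$. If $\int hm\,N=0$, then $\int K(1-K)N>0$.
\end{lemma}

\begin{proof}
We compute $I=\int Km'N$ in two ways. By \eqref{eq:ids},
$$
(m'F)'=F\,(Qm+\kappa^2Ph+\lambda Km),\qquad Km'=PQ+\lambda hm(1-Q-K).
$$
Insert the first identity into $I=\int h\,(m'Fp)'$, integrate the second against $N$, and add the results. Since $\int hm\,N=0$, we obtain
\begin{equation}\label{eq:twoI}
2I=\int P(Q+\kappa^2h^2)N+\kappa^2\int Qhm\,N+\int hm'\sigma N .
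\end{equation}
The middle integral equals $\int(Q-Q(\tau))hm\,N\ge0$.

The function $m'/m=1/\mu-\lambda h$ is at least $1/\mu(\tau)$ to the left of $\tau$ and at most $1/\mu(\tau)$ to the right. Using $\int hm\,N=0$ again, we get $\int_{-\infty}^\tau hm'N\ge\int_\tau^\infty|h|m'N$. Together with \eqref{eq:adm}, this shows that the last term in \eqref{eq:twoI} is at least $-\delta\int_{-\infty}^\tau hm'N$. It therefore suffices to prove
\begin{equation}\label{eq:pointwise}
\delta hm'\le P(Q+\kappa^2h^2)\qquad\text{on }(-\infty,\tau).
\end{equation}
The hypothesis on $T(0)$ means that $\varphi(0)/T(0)\le1/\delta$. By \eqref{eq:Fprime},
$$
\frac hQ=\frac{\psi(-\kappa a)-wa}{w+\kappa\Phi(-\kappa a)}=\frac{\varphi(\kappa a)}{w+\kappa\Phi(-\kappa a)}-a .
$$

\step{Case 1: $0\le a<\tau$.} Here $\psi(-\kappa a)\le\delta\Phi(-\kappa a)$ and $\Phi(-\kappa a)\le\frac12$. Hence $h/Q\le\varphi(0)/T(0)\le1/\delta$. Since $m'\le P$, we obtain \eqref{eq:pointwise}.

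\step{Case 2: $a<0$.} Here $h/Q\le1/\delta+|a|$ and $h\ge|a|$. The ratio $(1+a\mu)/\mu$ is the mean of the density proportional to $s\eee^{as-s^2/2}$ on $(0,\infty)$. It increases with $a$ and equals $1/\delta$ at $a=0$. Thus $\mu\ge1/(1/\delta+|a|)$, and
$$
\delta h(1-h\mu)\le\delta h(1-|a|\mu)\le Q .
$$
Also $\delta h\le Q+h^2$, since $4Q\ge4Q(0)\ge8/(\pi+2)>\delta^2$. Combining these two bounds with $m'/P=\lambda(1-h\mu)+\kappa^2$ proves \eqref{eq:pointwise}.
\end{proof}

\begin{lemma}\label{lem:adm}
If $r\in(0,1)$ and $w=w(r,\kappa)$, then $\nu_r/F$ is admissible.
\end{lemma}

\begin{proof}
The function is bounded by $2$ and has a bounded derivative. By Lemma~\ref{lem:T0} and \eqref{eq:Fprime}, $L'\le\varphi(0)/(\frac12+\frac1\pi)<0.49$ on $[0,\infty)$. The tangent bound $\psi(-\kappa a)\ge\varphi(0)-\kappa a/2$ gives $\tau\ge\varphi(0)/T(0)>\frac12$ and, for $a\ge\tau$,
$$
-L'(a)\le\lambda\eee^{-\lambda a^2/2}\bigl(T(0)a-\varphi(0)\bigr)\le\frac{2(T(0)a-\varphi(0))}{\eee a^2}\le\frac{T(0)^2}{2\eee\,\varphi(0)}<0.18 .
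$$
The function $\ell=\varphi/\Phi$ is decreasing and convex \cite{Sam}, with $\ell(0)=\delta$ and $\ell(\frac12)<0.51$. We have $\sigma(a)=r^{-1}\ell(a/r)-L'(a)$. If $0\le a<a'$, then $\sigma(a')-\sigma(a)\le L'(a)-L'(a')<0.67<\delta$.

Now let $a<0$ and $a<a'$. Write $\sigma=\sigma_0+P'/P$, where $\sigma_0(a)=r^{-1}\ell(a/r)-\ell(a)$. By convexity of $\ell$, the function $\sigma_0$ decreases on $(-\infty,0]$. By monotonicity of $\ell$, it is at most $\sigma_0(0)$ on $[0,\infty)$. So $\sigma_0(a')\le\sigma_0(a)$, and it remains to bound the increment of $P'/P>0$.

If $a'\le0$, use $P'/P=Q\mu+\kappa^2h$: on $(-\infty,0]$ we have $0<Q\mu<\delta$, and $h$ decreases. If $0<a'\le\tau$, then $(P'/P)(a')\le\ell(0)=\delta$. If $a'>\tau$, then $(P'/P)(a')<0.51+0.18<\delta$. This proves the second condition in \eqref{eq:adm}. The first follows by letting $a'\to\infty$.
\end{proof}

\subsection{Monotonicity along the heat flow}\label{subsec:heat}
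Fix $\rho\in(0,1)$ and a minimizer as in Lemma~\ref{lem:stat}. For $v\in[0,1]$ define
$$
p_v(a)=\E\,(\nu/F)(a+\sqrt{1-v}\,\xi),\qquad N_v=F_vp_v ,
$$
so that $N_1=\nu$, and put
\begin{equation}\label{eq:B}
B(v)=\Lambda\int L_vN_v+\frac12\Bigl(\lambda^2r^2(\chi+v)+\lambda(1-v)+\log\Bigl(1+\frac v\chi\Bigr)\Bigr)-\rho\log\omega .
\end{equation}
In Section~\ref{subsec:around}, $B(v)$ will bound the growth rate of the number of faces having overlap $1-v$ with a given one.

\begin{proposition}\label{prop:B}
We have $\Lambda\int K^2\nu<1$, and $B(v)\le B(1)=\Psi(\rho)$ for all $v\in[0,1]$.
\end{proposition}

\begin{proof}
For $v>0$ let $m_v(a)=\E(a+\sqrt v\,\xi)_+/F_v(a)$, $Q_v(a)=1-\Phi(a/\sqrt v)/F_v(a)$ and $K_v=-(\chi+v)L_v''$. By \eqref{eq:Fv} and \eqref{eq:ids}, $K_v=1-m_v'=Q_v+L_v'm_v$. Consider
$$
D(v)=\int L_v'm_vN_v .
$$
The functions $F_v$, $F_v'$, $F_v''$, $m_vF_v$ and $Q_vF_v$ solve the heat equation $\partial_v=\frac12\partial_a^2$, and $p_v$ solves the adjoint equation. For any two solutions $X,Y$ of the heat equation,
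$$
(\partial_v-\tfrac12\partial_a^2)(XY/F_v)=-F_v\,(X/F_v)'(Y/F_v)'.
$$
Consequently,
$$
D'(v)=\frac1{\chi+v}\int K_v(1-K_v)N_v .
$$

The value $(p_v'/p_v)(a)$ is the average of $p_1'/p_1$ under the density proportional to $p_1(b)\varphi((b-a)/\sqrt{1-v})$. This law increases stochastically with $a$. By Lemma~\ref{lem:adm} and a monotone coupling, $p_v$ is admissible, and so is $a\mapsto p_v(\sqrt v\,a)$. The parameters $(\kappa_v,\omega\kappa_v)$ satisfy the hypothesis of Lemma~\ref{lem:basic}, since $\kappa_v\ge\kappa$. That lemma shows that $D'(v)>0$ whenever $D(v)=0$. By \eqref{eq:stat}, $D(1)=0$. It follows that $D<0$ on $(0,1)$. Moreover, $D'(1)>0$ gives $\Lambda\int K^2\nu<\Lambda\int K\nu=1$.

The integrals $\int Q_vN_v$ and $\int(L_v''+L_v'^2)N_v=\int F_v''p_v$ do not depend on $v$. By \eqref{eq:stat}, they equal $1/\Lambda$ and $(\lambda^2r^2-\lambda)/\Lambda$. Since $\frac{\dd}{\dd v}\int L_vN_v=-\frac12\int L_v'^2N_v$, we arrive at
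$$
B'(v)=\frac{1-\Lambda\int K_vN_v}{2(\chi+v)}=-\frac{\Lambda D(v)}{2(\chi+v)}\ge0 .
$$
Finally, $B$ is continuous at $0$, and $B(1)=\Psi(\rho)$ by \eqref{eq:w}.
\end{proof}

\section{Counting faces by interpolation}

\subsection{A Gaussian comparison inequality}
For $\Theta\colon\R^n\to\R$ and $\chi>0$ write
$$
\Theta^\chi(a)=\sup_{z\in\R^n}\Bigl\{\Theta(z)-\frac{|z-a|^2}{2\chi}\Bigr\}.
$$

\begin{proposition}\label{prop:interp}
Fix $q\ge0$ and $v,\chi,C>0$. For each $d$ let $n\le Cd$, and let $(\Theta_j)_{j\in J}$ be a finite family of smooth functions on $\R^n$ with bounded derivatives, such that $|\nabla\Theta_j|\le C\sqrt d$ and $\|\nabla^2\Theta_j\|\le C$. Let $G\in\R^{n\times d}$ and $g,g'\in\R^n$ be independent and standard Gaussian, and let $\E'$ denote expectation in $g'$. Then
\begin{multline*}
\E\log\sum_{j\in J}\exp\max_{|x|^2=q+v}\Theta_j(Gx)\\
\le\E\log\sum_{j\in J}\E'\exp\Theta_j^\chi(\sqrt q\,g+\sqrt v\,g')+\frac d2\Bigl(\frac q{\chi+v}+\log\Bigl(1+\frac v\chi\Bigr)\Bigr)+o(d).
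\end{multline*}
\end{proposition}

We use the following theorem of Panchenko \cite[Section~4]{P15}, which rests on ultrametricity and Talagrand's positivity principle \cite[Chapter~2]{P13}. Let $(R_{ll'})_{l,l'\ge1}$ be a jointly exchangeable array with entries in $[-1,1]^3$, each of whose three coordinate arrays is symmetric and nonnegative definite. Suppose that the \textit{Ghirlanda--Guerra identities}
\begin{equation}\label{eq:GG}
l\,\E[X\phi(R_{1,l+1})]=\E X\,\E\phi(R_{12})+\sum_{i=2}^l\E[X\phi(R_{1i})]
\end{equation}
hold for all $l\ge2$, all continuous $\phi$, and all continuous functions $X$ of the off-diagonal entries with indices at most $l$. Then the coordinates of $R_{12}$ are a.s.\ nonnegative, nondecreasing functions of their sum.

\begin{proof}[Proof of Proposition~\ref{prop:interp}]
By scaling we may assume $q+v=1$. Fix a small $\beta>0$, and put $q_0=q$, $q_1=1-\beta\chi$ and $\bar\chi=(1-\beta)\chi$.

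\step{Step 1: The interpolating measure.}
Let $(w_\alpha)_{\alpha\in\N}$ be Poisson--Dirichlet weights with parameter $\beta$. We recall their standard properties \cite[Section~2.2]{P13}. If $Z_\alpha>0$ are i.i.d., integrable and independent of the weights, then $\log\sum_\alpha w_\alpha Z_\alpha$ has mean $\beta^{-1}\log\E Z_1^\beta$ and variance bounded in terms of $\beta$. Two indices sampled with weights proportional to $w_\alpha Z_\alpha$ coincide with probability $1-\beta$.

Take independent uniform indices $j_\alpha\in J$ and standard Gaussian vectors $g_\alpha\in\R^n$ and $\eta,\eta_\alpha\in\R^d$. A state is a triple $(\alpha,x,g'')$. Its reference law is the product of $(w_\alpha)$, the uniform law on the unit sphere of $\R^d$, and the standard Gaussian law on $\R^n$. For $\theta\in[0,1]$ and $y\in[0,\infty)^2$ let
\begin{gather*}
z=\sqrt\theta\,Gx+\sqrt{1-\theta}\,\bigl(\sqrt{q_0}\,g+\sqrt{q_1-q_0}\,g_\alpha+\sqrt{1-q_1}\,g''\bigr),\qquad b=\frac{\nabla\Theta_{j_\alpha}(z)}{C\sqrt d},\\
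\mathcal H=\beta^{-1}\Theta_{j_\alpha}(z)+\sqrt d\,(\sqrt{y_1}\,\eta+\sqrt{y_2}\,\eta_\alpha)\cdot x+\sum_{\mathbf p}u_{\mathbf p}W_{\mathbf p}.
\end{gather*}
The overlap of two states is $(R^x,R^b,\iota)=(x^1\cdot x^2,\,b^1\cdot b^2,\,\mathbf 1_{\{\alpha^1=\alpha^2\}})$.

The last sum in $\mathcal H$ is a perturbation with coefficients $u_{\mathbf p}\in[0,2]$. Fix an integer $p_0$ and let $s=d^{2/5}$. For $\mathbf p\in\{0,\ldots,p_0\}^2\times\{0,1\}$, let $W_{\mathbf p}$ be $s$ times the scalar product of $x^{\otimes p_1}\otimes b^{\otimes p_2}$ with an independent standard Gaussian tensor. The tensor is common to all $\alpha$ if $p_3=0$, and is drawn independently for each $\alpha$ if $p_3=1$. Given everything else, $W_{\mathbf p}$ has covariance $s^2(R^x)^{p_1}(R^b)^{p_2}\iota^{p_3}$. We include one further term, $W_*=s^2|b|^2$.

Let $Z$ be the integral of $\eee^{\mathcal H}$ over the states, $\langle\cdot\rangle$ the associated Gibbs average, and $\mathcal F(\theta,y,u)=d^{-1}\E\log Z$. Gaussian integration by parts gives $|\partial_{u_{\mathbf p}}\mathcal F|\le4s^2/d$. So the perturbation changes $\mathcal F$ by $o(1)$.

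For $\mathbf p\ne*$, the Gaussian vector $s^{-1}\nabla_bW_{\mathbf p}$ has mean square $O(d)$, and its covariance with any value of $W_{\mathbf p}$ has norm $O(s)$. Two integrations by parts give $\E\langle|\nabla_bW_{\mathbf p}|^2\rangle=O(s^2d)$. Since $z\mapsto b$ is $d^{-1/2}$-Lipschitz,
\begin{equation}\label{eq:gradW}
\E\langle|\nabla_zW_{\mathbf p}|^2\rangle=O(s^2)=o(d),
\end{equation}
and the same is clear for $W_*$.

Now differentiate $\mathcal F$ and integrate by parts. In the $\theta$-derivative, the terms involving a single state cancel because $|x|^2=q_0+(q_1-q_0)+(1-q_1)$. What remains is $-\frac1{2d}\E\langle(R^x-q_\iota)\nabla_z\mathcal H^1\cdot\nabla_z\mathcal H^2\rangle$. With \eqref{eq:gradW}, we obtain
\begin{equation}\label{eq:derivs}
\begin{gathered}
\partial_\theta\mathcal F=-\frac{C^2}{2\beta^2}\E\langle(R^x-q_\iota)R^b\rangle+o(1),\\
\partial_{y_1}\mathcal F=\tfrac12(1-\E\langle R^x\rangle),\qquad \partial_{y_2}\mathcal F=\tfrac12(1-\E\langle R^x\iota\rangle).
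\end{gathered}
\end{equation}

\step{Step 2: The contact point.}
Since $\E\langle\iota\rangle=1-\beta$, we have
$$
\Gamma(y):=\frac{y_1}2(1-\E\langle q_\iota\rangle)+\frac{y_2}2(1-\E\langle q_\iota\iota\rangle)=\frac\beta2\bigl((\bar\chi+v)y_1+(\bar\chi+1)y_2\bigr).
$$
For $\eps>0$, maximize
\begin{equation}\label{eq:contact}
\mathcal F(\theta,y,u)-\Gamma(y)-\eps\theta-\frac{8s^2}d\sum_{\mathbf p}(u_{\mathbf p}-1)^2 .
\end{equation}
Bounding the external field by its norm gives $\mathcal F(\theta,y,u)\le\mathcal F(\theta,0,u)+\sqrt{y_1}+\sqrt{y_2}+\beta y_2/2$. So a maximizer exists, its $y$ is bounded uniformly in $d$, and $|u_{\mathbf p}-1|\le\frac14$. We claim that $\theta=0$ at the maximizer, provided that $p_0$ and then $d$ are large enough.

By the Poincar\'e inequality in the Gaussian variables not indexed by $\alpha$, together with \eqref{eq:gradW} and the properties of the weights, $\log Z$ has variance $O(d)$ for bounded $y$. At the maximizer, the second difference of $\E\log Z$ in $u_{\mathbf p}$ with step $t\le\frac12$ is at most $16s^2t^2$. Since $\log Z$ is convex in $u_{\math{p}}$, this implies
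$$
\E\langle(W_{\mathbf p}-\langle W_{\mathbf p}\rangle)^2\rangle\le16s^2,\qquad \E|\langle W_{\mathbf p}\rangle-\E\langle W_{\mathbf p}\rangle|=O(s^2t+\sqrt d/t).
$$
Taking $t=d^{1/4}/s$ gives $\E\langle|W_{\mathbf p}-\E\langle W_{\mathbf p}\rangle|\rangle=o(s^2)$. For $W_*$, this says that $|b|^2$ concentrates. For the other terms, integration by parts in $\E\langle XW_{\mathbf p}\rangle$ then yields \eqref{eq:GG}, up to $o(1)$, for the monomial $\phi$ with exponent $\mathbf p$.

Suppose the claim fails. Pass to subsequential limits of the overlap array at the maximizers, first as $d\to\infty$ and then as $p_0\to\infty$. The limit satisfies \eqref{eq:GG}. By \eqref{eq:derivs}, the first-order conditions in $y_1$, $y_2$ and $\theta$ give
$$
\E[R^x-q_\iota]\ge0,\qquad \E[(R^x-q_\iota)\iota]\ge0,\qquad \E[(R^x-q_\iota)R^b]<0 .
$$
By Panchenko's theorem, $r_i=\E[R^b\mid\iota=i]$ satisfies $0\le r_0\le r_1$, and $R^x$ and $R^b$ are nonnegatively correlated given $\iota$. Therefore
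$$
\E[(R^x-q_\iota)R^b]\ge\E[(R^x-q_\iota)(r_0+(r_1-r_0)\iota)]\ge0,
$$
a contradiction. The claim follows. Since $\eps$ is arbitrary, the unperturbed function satisfies
\begin{equation}\label{eq:endpoints}
\mathcal F(1,0,0)\le\sup_y\{\mathcal F(0,y,0)-\Gamma(y)\}+o(1).
\end{equation}

\step{Step 3: The endpoints.}
Multiply \eqref{eq:endpoints} by $\beta d$ and add $\log|J|$. Below, $o_\beta(1)$ tends to $0$ with $\beta$, uniformly in $d$. Integrating over a cap of radius $\beta$ around the maximum point of each $\Theta_j(Gx)$, we see that the left side is at least the left side of the proposition minus $o_\beta(1)d$.

On the right side, the integrals over $g''$ and $x$ factorize. We have
$$
\E_{g''}\exp\bigl(\beta^{-1}\Theta(a+\sqrt{\beta\chi}\,g'')\bigr)\le\beta^{-n/2}\exp\bigl(\beta^{-1}\Theta^{\chi/(1-\beta)}(a)\bigr).
$$
By the Lipschitz bound, the first factor therefore contributes at most the first term on the right side of the proposition plus $o_\beta(1)d$.

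For the second factor, let $\zeta=\sqrt{y_1}\,\eta+\sqrt{y_2}\,\eta_\alpha$ and use $\sqrt d\,\zeta\cdot x\le(Ad+|\zeta|^2/A)/2$, where $A=\beta y_2+1/(\beta(\bar\chi+v))$. After Gaussian integration and subtraction of $\beta d\,\Gamma(y)$, the terms in $y_1$ cancel. With $t=\beta^2y_2$, what is left is
$$
\frac d2\Bigl(\frac1{\bar\chi+v}+\log\bigl(1+t(\bar\chi+v)\bigr)-t\bar\chi\Bigr)\le\frac d2\Bigl(\frac q{\bar\chi+v}+\log\Bigl(1+\frac v{\bar\chi}\Bigr)\Bigr).
$$
Letting $d\to\infty$ and then $\beta\to0$ completes the proof.
\end{proof}

The proposition is trivially true if $q=v=0$.

\subsection{The counting bound}
Let $\chi,\omega>0$ be arbitrary, and define $U$ and $L_v$ as in Section~\ref{sec:var}.

\begin{proposition}\label{prop:count}
Let $q\ge0$ and $v>0$, or let $q=v=0$. Let $b,\eta\in\R^n$ be deterministic. Suppose that $d^{-1}\sum_i\delta_{b_i-\eta_i}$ converges weakly to a finite measure $\mathfrak m$ and that $|\eta|^2/d\to\eta_*^2$. Let $G\in\R^{n\times d}$ be standard Gaussian. For every $\zeta>0$ there is an $\eps>0$ such that, for large $d$, the following holds with probability at least $1-\eee^{-\eps d}$. For all $k$ and all $\theta\ge0$, the number of $k$-element sets $S$ admitting an $x$ with
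$$
|x|^2=q+v,\qquad \dist(b-Gx,\cC_S)\le\eps\sqrt d,\qquad |\langle\eta,Gx\rangle|\le\theta d
$$
is at most
$$
\omega^{-k}\exp\left\{d\left(\int\E L_v(a+\sqrt q\,\xi)\,\mathfrak m(\dd a)+\frac{\eta_*^2+q+2\theta}{2(\chi+v)}+\frac12\log\Bigl(1+\frac v\chi\Bigr)+\zeta\right)\right\}.
$$
\end{proposition}

\begin{proof}
Let $V(s)=\eee^{1/s}$ for $s<0$ and $V(s)=0$ otherwise. For large $\ell$ put $V_0=\ell V$ and $V_1(s)=\ell(V(s)+V(-s))$. Apply Proposition~\ref{prop:interp} to the functions
$$
\Theta_S(z)=|S|\log\omega-\sum_{i\notin S}V_0(b_i-z_i)-\sum_{i\in S}V_1(b_i-z_i)+\frac{\langle\eta,z\rangle}{\chi+v},\qquad S\subset\{1,\ldots,n\}.
$$
The sum over $S$ on its right side factorizes over the coordinates. Completing squares, we find that the $i$-th coordinate contributes
$$
\frac{\eta_i^2}{2(\chi+v)}+\E L_v^{(\ell)}(b_i-\eta_i+\sqrt q\,\xi).
$$
Here $L_v^{(\ell)}$ is defined like $L_v$, with $U$ replaced by $\exp(-V_0)^\chi+\omega\exp(-V_1)^\chi$, the superscript $\chi$ denoting the supremal convolution inside the exponent. The function $L_v^{(\ell)}$ is bounded and continuous, and it decreases to $L_v$ as $\ell\to\infty$. Fix $\ell$ so that this replacement changes the integral in the statement by less than $\zeta/3$.

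The random variable on the left side of Proposition~\ref{prop:interp} is $O(\sqrt d)$-Lipschitz in $G$. Hence it exceeds its mean by $\zeta d/3$ only with exponentially small probability. Each set $S$ to be counted has
$$
\max_x\Theta_S(Gx)\ge k\log\omega-O(\ell\eps d)-\theta d/(\chi+v).
$$
It remains to take $\eps$ small.
\end{proof}

\section{Proof of Theorem~\ref{theo:main}}

\subsection{Distant hyperplanes and approximate faces}
Let $G$ be the infinite matrix with rows $g_i$, and let $t=(t_i)$. Almost surely, $\cZ_d$ is simple, and its faces of codimension $k$ correspond to the $k$-element sets $S$ with $t-Gx\in\cC_S$ for some $x$. We identify faces with these sets and write $n_k=f_{d-k}(\cZ_d)$.

\begin{lemma}\label{lem:far}
With high probability, $|x|\le27$ on $\cZ_d$. Moreover, for every $C_0$ there is a $C_1$ such that with high probability the following holds. If $I\subset\N$ is finite and $|(t-Gx)_I|\le\sqrt d$ for some $|x|\le C_0$, then
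\begin{equation}\label{eq:light}
\sum_{i\in I}\frac id\le C_1d,\qquad\sum_{i\in I}\Bigl(\frac id\Bigr)^2\le C_1d,\qquad \|G_I\|\le C_1\sqrt d .
\end{equation}
\end{lemma}

\begin{proof}
Gordon's min-max inequality \cite{Gor} and Gaussian concentration show that, with high probability, $\sum_{i\le8d}\langle g_i,x\rangle_+^2\ge(1-o(1))d$ for all unit vectors $x$. Then $\max_{i\le8d}\langle g_i,x\rangle\ge\frac13$, and $t_{8d}\le9$ gives the first claim.

We have $\P[\|G_I\|>\sqrt d+\sqrt{|I|}+u]\le\eee^{-u^2/2}$ and $\sum_I\exp(-\sum_{i\in I}i/d)\le\eee^d$. A union bound therefore gives, with high probability, $\|G_I\|^2\le C(d+\sum_{i\in I}i/d)$ for all $I$. Also $t_i\ge i/(2d)-1$ for all $i$, with high probability. Thus $|t_I|\le\sqrt d+C_0\|G_I\|$ implies $\sum_I(i/d)^2\le C'(d+\sum_Ii/d)$. Since $\sum_Ii/d\le A^2d+A^{-1}\sum_I(i/d)^2$ for every $A\ge1$, we obtain \eqref{eq:light}.
\end{proof}

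In particular, every face satisfies \eqref{eq:light}. There are at most $(\eee^2C_1d^2/l^2)^l$ sets of size $l$ with $\sum i\le C_1d^2$. Each face $S$ of size $k$ contains faces of size $j<k$, and each face of size $j$ is contained in one of size $k$. Hence, with high probability,
\begin{equation}\label{eq:equi}
|\log n_k-\log n_j|\le2(k-j)\log\frac{Cd}{k-j}\qquad\text{for all }j<k .
\end{equation}
The function $\Psi$ is finite, concave and upper semicontinuous, hence continuous on $[0,1]$. In view of \eqref{eq:equi}, it suffices to prove $d^{-1}\log n_k\to\Psi(\rho)$ in probability for $k=\lfloor\rho d\rfloor$ and fixed $\rho\in(0,1)$. From now on, $r,\kappa,w,\Lambda$ are as in Lemma~\ref{lem:stat}. We denote by $o_M(1)$ any quantity that tends to $0$ as first $d\to\infty$ and then $M\to\infty$.

The next lemma turns approximate faces into true ones, provided that there is room in the dimension.

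\begin{lemma}\label{lem:round}
For $C_0,\gamma>0$ and $\epsilon\in(0,\frac12)$ there is an $\eps>0$ such that with high probability the following holds. A set $S$ is a face whenever there are $x_0$ and $s\in\cC_S$ with
$$
|x_0|\le C_0,\qquad |t-Gx_0-s|\le\eps\sqrt d,\qquad |\{i\colon s_i\le\gamma\}|\le(1-2\epsilon)d .
$$
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:far} with $C_0+1$. At most $\eee^{(C_1+1)d}$ sets satisfy \eqref{eq:light}. If $|I|\le(1-\epsilon)d$, then the least singular value of $G_I$ is below $c\sqrt d$ with probability at most $(\eee c/\epsilon)^{\epsilon d}$, for small $c$; see \cite[Proposition~A.3]{HMT}. Choose $c$ so small that, with high probability, this occurs for none of these sets.

Let $x_1$ minimize $\dist(t-Gx,\cC_S)+\frac c2\sqrt d\,|x-x_0|$. Then $|x_1-x_0|\le2\eps/c$, and the distance at $x_1$ is at most $\eps\sqrt d$. Let $I$ consist of $S$ and the constraints violated at $x_1$. It satisfies \eqref{eq:light}, and so $|s_I|\le C\eps\sqrt d$. For small $\eps$, all but $\epsilon d$ elements of $I$ therefore have $s_i\le\gamma$. Hence $|I|\le(1-\epsilon)d$.

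If the distance at $x_1$ were positive, its gradient would be $G_I^\top y$ for a unit vector $y$. This has norm at least $c\sqrt d$, contradicting minimality. So $t-Gx_1\in\cC_S$.
\end{proof}

\subsection{The upper bound}
Let $n=\lfloor Md\rfloor$ and $[n]=\{1,\ldots,n\}$. By \eqref{eq:light}, the part of a face outside $[n]$ satisfies $\sum i/d\le C_1d/M$. It thus has $o_M(1)d$ elements, and the number of possibilities for it is at most
$$
\eee^{C_1d/M}\prod_{i>n}(1+\eee^{-i/d})=\eee^{o_M(1)d}.
$$
It remains to count the sets $S\cap[n]$. For a point $x$ of the face we have $|x|\le27$. We also have $|x|\ge c_M>0$, because $\|G_{[n]}\|\,|x|\ge|t_{S\cap[n]}|$.

For $R\in[c_M,27]$, apply Proposition~\ref{prop:count}, conditionally on $t$, with
$$
b=t_{[n]},\quad\eta=0,\quad v=\frac{R^2}{1+r^2},\quad q=r^2v,\quad\chi=\frac{v\kappa^2}\lambda,\quad\omega=\frac w\kappa .
$$
Here $\mathfrak m$ is the Lebesgue measure on $[0,M]$, and $L_v(a)=L(a/\sqrt v)$. By \eqref{eq:w}, the integral in the proposition is
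$$
\sqrt v\int_0^{M/\sqrt v}\E L(a+r\xi)\,\dd a=o_M(1),
$$
uniformly in $R\le27$. The other terms, together with $\omega^{-k}$, give $\Psi(\rho)+o_M(1)$. Since $\|G_{[n]}\|=O(\sqrt d)$, the tolerance $\eps$ covers all $x$ with $|x|$ in a neighbourhood of $R$. By compactness, finitely many values of $R$ suffice. Thus $\log n_k\le(\Psi(\rho)+o_M(1))d$ with high probability.

\subsection{Faces around a centre}\label{subsec:around}
We first prove the lower bound in a finite model, which describes the polytope as seen from a suitable point. In this subsection $\chi=\kappa^2/\lambda$ and $\omega=w/\kappa$, as in Section~\ref{subsec:heat}. Put $\nu^M(a)=\Phi(a/r)-\Phi((a-M)/r)$, and let $\Pi_H$ denote the orthogonal projection onto a subspace $H$. Functions are applied to vectors coordinatewise.

\begin{proposition}\label{prop:centre}
Fix $\gamma>0$. Let $a\in\R^n$ be such that $d^{-1}\sum_i\delta_{a_i}$ converges, weakly and with second moments, to the measure with density $\Lambda\nu^M$. Let $H\subset\R^n$ be a subspace of bounded dimension containing $\bar h=h(a)$. Put $b=m(a)$ and $\Sigma=\Pi_{H^\perp}+d^{-1/2}\Pi_H$. There are integers $d_1,k_1$ with
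$$
d_1/d\to\Lambda\int Q\nu^M<1,\qquad k_1/d=\rho+o_M(1),
$$
and with the following property. Let $G\in\R^{n\times d_1}$ have independent $N(0,\Sigma)$ columns. With probability at least $\eee^{-o_M(1)d}$, there are at least $\eee^{(\Psi(\rho)-o_M(1))d}$ sets $S$ of size $k_1$ admitting an $x$ such that $|x|\le2$, $b-Gx\in\cC_S$, and at most $(1+3\Lambda\gamma)d$ coordinates of $b-Gx$ are $\le\gamma$. The terms $o_M(1)$ do not depend on $\dim H$.
\end{proposition}

\begin{proof}
\textit{Step 1: A product law.}
A \textit{configuration} consists of sets $S\subset A\subset[n]$ and vectors $s,y\in\R^n$. Each index is of one of three types, which carry the following weights:
\begin{center}
\begin{tabular}{lll}
$i\notin A$: & $s_i>0$, $y_i=0$, & weight $1$;\\
$i\in A\setminus S$: & $s_i=0$, $y_i>0$, & weight $\kappa$;\\
$i\in S$: & $s_i=0$, $y_i\in\R$, & weight $w$.
\end{tabular}
\end{center}
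Let $\mathsf P$ be the law under which the indices are independent, with density equal to the weight times
\begin{equation}\label{eq:site}
\frac1{\sqrt{2\pi}\,F(a_i)}\exp\Bigl(-\frac12\bigl[(a_i-s_i)^2+y_i^2+2\kappa(a_i-s_i)y_i\bigr]\Bigr).
\end{equation}
Direct integration shows that $i\in A$ has probability $Q(a_i)$ and that $i\in S$ has probability $w\eee^{-\lambda a_i^2/2}/F(a_i)$. Moreover,
\begin{equation}\label{eq:moments}
\mathsf Es_i=b_i,\qquad \mathsf Ey_i=\kappa\bar h_i,\qquad \operatorname{Var}y_i=Q(a_i)-\kappa^2\bar h_ib_i ,
\end{equation}
the variances of the $s_i$ are bounded, and $s_i-\kappa y_i$ has density $U(\cdot)\varphi(\cdot-a_i)/F(a_i)$.

Call a configuration \textit{good} if $|\Pi_H(b-s)|\le d^{1/8}$ and the empirical measure of $(a_i,s_i,y_i,\text{type})$ is close to its limit under $\mathsf P$. Closeness refers to weak convergence with second moments, with a tolerance tending to $0$ so slowly that $\mathsf P[\text{good}]\to1$. Choose $d_1,k_1$ such that
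$$
\mathsf P[\text{good},\,|A|=d_1,\,|S|=k_1]\ge n^{-3}.
$$
By \eqref{eq:stat}, these integers behave as stated. The limiting density of the positive $s_i$ is at most $\Lambda\sup(\nu/F)\le2\Lambda$. So a good configuration has at most $(1+3\Lambda\gamma)d$ indices with $s_i\le\gamma$. By \eqref{eq:stat} and \eqref{eq:moments}, it also has $|\langle b-s,y\rangle|=|\langle b,y\rangle|\le\zeta d$, for a positive constant $\zeta=o_M(1)$.

\step{Step 2: The first moment.}
Let $c\in\R^{d_1}$ be an independent standard Gaussian vector. For $|A|=d_1$ define
$$
x=G_A^{-1}b_A,\qquad u=1/|x|,\qquad \hat x=ux,\qquad z=G\hat x,\qquad s=ub-z,
$$
and let $y$ be the vector supported on $A$ with $G^\top y=\sqrt{\zeta d}\,c$. Say that $(A,S)$, with $|S|=k_1$, is \textit{counted} if $|u-1|\le1/d$ and $(A,S,s,y)$ is a good configuration. Put
$$
Z=\sum_{A,S}\P[(A,S)\text{ is counted}\mid G].
$$
If $(A,S)$ is counted, then $x$ is the unique maximizer of $\langle c,\cdot\rangle$ on $\{x\colon b-Gx\in\cC_S\}$. So for given $S$ and $c$, at most one $A$ is counted. Hence $Z$ is at most the number of sets $S$ described in the proposition.

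Write $G=z\hat x^\top+G'$, where $G'$ acts on $\hat x^\perp$. Let $E$ be the space of vectors supported on $A$ and orthogonal to $z$. Then $\det(G_A)^2=|z_A|^2\det(\Pi_EG')^2$. Apply the Kac--Rice formula \cite[Theorem~6.4]{AW} to the linear field $x\mapsto G_Ax-b_A$, and change variables from $c$ to $y$. With $\epsilon^2=1/(\zeta d)$, the joint density of $(u,\hat x,z_{A^c},y_A)$ is
$$
\frac{\varphi_\Sigma(z)|z_A|^2}{u}\,\frac{\epsilon^{d_1}}{(2\pi)^{d_1/2}}\,\eee^{-\epsilon^2\langle z,y\rangle^2/2}\;\E\Bigl[\det(\Pi_EG')^2\,\eee^{-\epsilon^2|G'^\top y|^2/2}\Bigr],
$$
where $\varphi_\Sigma$ is the density of $N(0,\Sigma)$. The same formula gives the conditional law of $G'$. Namely, it has density proportional to $\det(\Pi_EG')^2$ with respect to the law $\P'$ of independent $N(0,\Sigma')$ columns, where
\begin{equation}\label{eq:Sigmaprime}
\Sigma'^{-1}=\Sigma^{-1}+\epsilon^2yy^\top=\mathrm{Id}+YY^\top
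\end{equation}
and $Y$ has a bounded number of columns.

The expectation above equals $(d_1-1)!\,(1+\epsilon^2y^\top\Sigma y)^{-(d_1-1)/2}$ times the determinant of the restriction of $\Sigma'$ to $E$. On good configurations this determinant is at least $d^{-O(1)}$. Now integrate over $\hat x$, and use Stirling's formula together with $(\eee X/d_1)^{-d_1/2}\ge\eee^{-X/2}$. Note also that $y^\top\Sigma y\le|y-\kappa\bar h|^2+o(d)$. We find that, on good configurations, the density of $(u,z_{A^c},y_A)$ is at least
$$
(2\pi)^{-n/2}\exp\bigl(-\tfrac12|z|^2-\tfrac12|y-\kappa\bar h|^2-o_M(1)d\bigr).
$$
We have $a-s=z-\bar h$ up to a vector of norm $o(1)$, and
$$
|z-\bar h|^2+|y|^2+2\kappa\langle z-\bar h,y\rangle=|z|^2+|y-\kappa\bar h|^2+\lambda|\bar h|^2-2\langle z,\bar h\rangle+2\kappa\langle z,y\rangle .
$$
The last two terms are $o_M(1)d$. Comparing with \eqref{eq:site} and using \eqref{eq:w} and \eqref{eq:stat}, we conclude that
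\begin{equation}\label{eq:first}
\E Z\ge\frac{\exp\bigl(\sum_iL(a_i)+\frac\lambda2|\bar h|^2-o_M(1)d\bigr)}{w^{k_1}\kappa^{d_1-k_1}}=\eee^{(\Psi(\rho)-o_M(1))d}.
\end{equation}

\step{Step 3: The size-biased law.}
Let $\hat\P$ be the law of $(G,c,A,S)$ having density $\mathbf 1_{\{(A,S)\text{ is counted}\}}/\E Z$. Under $\hat\P$, the law of $G$ has density $Z/\E Z$. Condition on $(A,S,u,\hat x,z,y)$. The density of $G'$ with respect to $\P'$ has $L^2$-norm $O(d)$, by the moments of a Gaussian determinant. So events that are exponentially unlikely under $\P'$ remain so under $\hat\P$.

We record two facts about $\P'$. First, by \eqref{eq:Sigmaprime}, $|G'^\top\bar h|+|G'^\top y|=o_M(1)d$ outside an event of exponentially small probability. Second, $G'$ can be realized as a restriction of a standard Gaussian matrix $\tilde G$ with $d_1+O(1)$ columns. Indeed, restrict $\tilde G$ to the kernel of $Y^\top\tilde G-\tilde G_1$, where $\tilde G_1$ is an independent standard Gaussian matrix.

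Consider another pair $(A^*,S^*)$ that is counted for some $c$. Let its direction $\hat x^*$ have overlap $\langle\hat x^*,\hat x\rangle=1-v\in[0,1]$, and put $x'=\hat x^*-(1-v)\hat x$. Then
$$
|x'|^2=v+q\quad\text{with }q=v(1-v),\qquad \dist(b'-G'x',\cC_{S^*})=o(1)\quad\text{with }b'=vb+(1-v)s .
$$
Put $\eta=v\bar h+(1-v)\kappa y$. Then $|\langle\eta,G'x'\rangle|=o_M(1)d$. We apply Proposition~\ref{prop:count} to $\tilde G$, $b'$ and $\eta$.

The vector $b'-\eta$ equals $va+(1-v)(s-\kappa y)$. Adding $\sqrt q\,\xi$ to its $i$-th coordinate gives the position at time $1-v$ of a Brownian bridge from $a_i$ to $s_i-\kappa y_i$. Under $\mathsf P$, this position has the law of $a_i+\sqrt{1-v}\,\xi$ reweighted by $F_v/F(a_i)$. So the integral in Proposition~\ref{prop:count} is $\Lambda\int L_vN_v+o_M(1)$. The error is uniform in $v$, by Gaussian decay. By \eqref{eq:moments} and \eqref{eq:stat},
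$$
\frac{|\eta|^2/d+q}{\chi+v}=\frac{\lambda^2(\chi+v)^2r^2+(1-v)^2\kappa^2+v(1-v)}{\chi+v}+o_M(1)=\lambda^2r^2(\chi+v)+\lambda(1-v)+o_M(1).
$$
Comparing with \eqref{eq:B}, we see that there are at most $\eee^{(B(v)+o_M(1))d}$ possible sets $S^*$.

Because of the tolerance in Proposition~\ref{prop:count}, the same bound covers all overlaps in a neighbourhood of $1-v$. By compactness and Proposition~\ref{prop:B}, there is an $\eps>0$ such that, with $\hat\P$-probability tending to $1$, at most $\eee^{(\Psi(\rho)+o_M(1))d}$ sets $S^*$ occur with overlap at least $-\eps$.

\step{Step 4: Conclusion.}
Given $G$, let $\mathfrak g$ be the law of $\hat x$ under $\hat\P$. Put $\mathfrak g^+(x)=\mathfrak g\{x^*\colon\langle x^*,x\rangle\ge-\eps\}$. Step~3 shows that $Z\,\mathfrak g^+(\hat x)\le\eee^{(\Psi(\rho)+o_M(1))d}$ with $\hat\P$-probability tending to $1$.

A family of unit vectors with pairwise scalar products below $-\eps$ has at most $1+1/\eps$ members. Taking a maximal such family in $\{\mathfrak g^+\le1/d\}$, we see that this set has $\mathfrak g$-measure at most $(1+1/\eps)/d$. Hence $Z\le\eee^{(\Psi(\rho)+o_M(1))d}$ with $\hat\P$-probability tending to $1$. On the other hand, $\hat\P[Z\ge\frac12\E Z]\ge\frac12$. By \eqref{eq:first},
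$$
\P[Z\ge\tfrac12\E Z]=\hat\E\Bigl[\frac{\E Z}Z\,;\,Z\ge\tfrac12\E Z\Bigr]\ge\eee^{-o_M(1)d},
$$
which proves the proposition.
\end{proof}

\subsection{The lower bound}
Fix a small $\epsilon>0$. Put $d'=\lfloor(1-3\epsilon)d\rfloor$, $n=\lfloor\Lambda Md'\rfloor$ and $\gamma=\epsilon/(3\Lambda)$. Let $G^\circ$ consist of the first $n$ rows and $d'$ columns of $G$. Rescale $t$ so that it has intensity $\Lambda d'$. This changes $\cZ_d$, and the constants in Lemma~\ref{lem:round}, only by a bounded factor.

\step{Step 1: Constructing the centre.}
Choose $\theta=1+o_M(1)$ such that $\theta^2\Lambda\int h^2\nu^M=r^2$. Start from a fixed $x^0\in\R^{d'}$ of norm $r$ and from $h^{-1}=0$, and iterate
$$
a^j=t_{[n]}-G^\circ x^j-h^{j-1},\qquad h^j=\theta h(a^j),\qquad x^{j+1}=-\frac1{d'}\Bigl(G^{\circ\top}h^j+\theta\sum_ih'(a^j_i)\,x^j\Bigr).
$$
The function $h$ is Lipschitz, so the state evolution theorem \cite[Theorem~2 and Lemma~1]{BM} applies. It states that $|x^j|\to r$ and that the empirical law of $(t_i,a_i^j,a_i^{j+1})$ converges, weakly and with second moments, to that of $(t,t+\xi_1,t+\xi_2)$. Here $t$ is uniform on $[0,M]$, and $(\xi_1,\xi_2)$ is an independent centred Gaussian vector with variances $r^2$ and covariance $c_j$, where
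$$
c_0=0,\qquad c_{j+1}=\mathcal T(c_j),\qquad \mathcal T(c)=\theta^2\Lambda\int_0^M\E[h(t+\xi_1)h(t+\xi_2)]\,\dd t
$$
and the last expectation is taken with covariance $c$. By the Hermite expansion, $\mathcal T$ is increasing and convex on $[0,r^2]$. We have $\mathcal T(r^2)=r^2$ and, by Proposition~\ref{prop:B}, $\mathcal T'(r^2)=\theta^2\Lambda\int K^2\nu^M<1$ for large $M$. Thus $c_j\to r^2$. Fixing $j=j(M)$ large and writing $a=a^j$ and $b=m(a)$, we obtain
\begin{equation}\label{eq:centre}
|t_{[n]}-G^\circ x^j-b|=|h^{j-1}-h(a)|=o_M(1)\sqrt d .
\end{equation}

Let $X$ be the span of $x^0,\ldots,x^{j+1}$, and let $H$ be the span of $h^0,\ldots,h^j$. Then $G^{\circ\top}H\subset X$. The iteration reveals $G^\circ$ only through its action on $X$ and that of its transpose on $H$. Hence, conditionally on $t$ and the iterates, the restriction of $G^\circ$ to $X^\perp$ has the form $\Pi_{H^\perp}\tilde G$ with $\tilde G$ standard Gaussian.

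\step{Step 2: Approximate faces with high probability.}
Apply Proposition~\ref{prop:centre}, with $d'$ in place of $d$, to $\Sigma^{1/2}\tilde G$, keeping only $d_1$ columns of $\tilde G$. The event obtained there has probability at least $\eee^{-o_M(1)d}$. By Gaussian concentration, with high probability $\tilde G$ lies within Frobenius distance $o_M(1)\sqrt d$ of a matrix in this event. Also $\|\Sigma^{1/2}-\Pi_{H^\perp}\|=d'^{-1/4}$.

Together with \eqref{eq:centre}, this gives, with high probability, at least $\eee^{(\Psi(\rho)-o_M(1))d'}$ sets $S\subset[n]$ of size $k_1$ with the following property. There are $x_S\in x^j+X^\perp$ and $s\in\cC_S\subset\R^n$ such that
$$
|x_S|\le4,\qquad |t_{[n]}-G^\circ x_S-s|=o_M(1)\sqrt d,\qquad |\{i\colon s_i\le\gamma\}|\le(1+\epsilon)d'\le(1-2\epsilon)d .
$$

\step{Step 3: True faces.}
Regard $x_S$ as a point of $\R^d$. For $i>n$ put $s_i=\max\{t_i-\langle g_i,x_S\rangle,\,2\gamma\}$. These $g_i$ are independent of the choices made so far. Hence the additional squared error $\sum_{i>n}(\langle g_i,x_S\rangle+2\gamma-t_i)_+^2$ has conditional mean $o_M(1)d$. By Markov's inequality, with probability $1-o_M(1)$ it is $o_M(1)d$ for at least half of the sets $S$.

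The constant $\eps$ in Lemma~\ref{lem:round} does not depend on $M$. So for large $M$ all these sets are faces of $\cZ_d$. We have shown that, with probability $1-o_M(1)$,
$$
\log n_{k_1}\ge(\Psi(\rho)-o_M(1))d',\qquad k_1=(\rho+o_M(1))d'.
$$
Using \eqref{eq:equi}, and letting $M\to\infty$ and then $\epsilon\to0$, we obtain the lower bound. The proof of Theorem~\ref{theo:main} is complete. \hfill$\Box$

\section{Further proofs}

\subsection{Proof of Theorem~\ref{theo:vertices}}
Note that $w(r)=w(r,0)$. Letting $\kappa\to0$ in \eqref{eq:Psi} gives $\Psi(1)\le\log c_*$. Conversely, consider minimizers $(r,\kappa)$ as $\rho\uparrow1$. By Lemma~\ref{lem:T0}, $\kappa$ stays away from $1$. By \eqref{eq:stat},
$$
1-\rho=\int\frac{\kappa\,\eee^{-\lambda a^2/2}\Phi(-\kappa a)}{F}\,\nu\Big/\int Q\nu ,
$$
which forces $\kappa\to0$. Since $-(1-\rho)\log\kappa\ge0$ and $\Psi$ is continuous, we get $\Psi(1)\ge\log c_*$. The claim now follows from Theorem~\ref{theo:main} with $k=d$. \hfill$\Box$

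\subsection{Proof of Proposition~\ref{prop:gap}}
As an infimum of affine functions, $\Psi$ is concave. If it were affine on an interval, then a minimizer for the midpoint would be a minimizer for all $\rho$ in that interval. This is impossible, because \eqref{eq:stat} determines $\rho$ from $(r,\kappa)$.

Given $\rho\in(0,1]$, let $\vartheta$ be as in \eqref{eq:annealed}, and take $r=0$ and $\kappa=\cos\vartheta$ in \eqref{eq:Psi}. For $\rho=1$ this means letting $\kappa\to0$. We have $\cos\vartheta=(1-\rho)\sin\vartheta/\vartheta$ and, by Lemma~\ref{lem:T0}, $w(0,\kappa)>\rho\sin\vartheta/\pi$. Therefore
$$
\Psi(\rho)<-\rho\log\frac{\rho\sin\vartheta}\pi-(1-\rho)\log\frac{(1-\rho)\sin\vartheta}\vartheta=\Psi_0(\rho).
$$
This completes the proof. \hfill$\Box$

\end{document}
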